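\documentclass[preprint,aps,prb]{revtex4-2}
\usepackage{amsmath}

\begin{document}
\title{Single-Electron Parametron: Quantum Limits of Dissipation beyond the Orthodox Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We bound the energy ${\cal E}$ dissipated when a Single-Electron Parametron with metallic islands is switched within time $\tau$. The bounds hold for any tunnel conductance, clock waveform, and speed. Reliable switching requires ${\cal E}\tau\ge(2\pi\hbar/3)/(1+4\theta/\pi)$, where $\theta=k_BT\tau/\hbar$, however many channels the junctions have. With a single channel the exact minimum is $2\pi\hbar$ at every temperature. With many channels and $\theta\ge\pi$, we construct a process with ${\cal E}\tau\le\pi^2\hbar(\ln\theta+5/2)/\theta$ and arbitrarily small error probability. The $\hbar$-limit is therefore unavoidable in fast switching, but may be overcome in slow switching even if the electron spectra are continuous. The least dissipation is then $\hbar^2/k_BT\tau^2$, up to a logarithmic factor.
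\end{abstract}
\maketitle

A logic operation that preserves information has no fixed energy cost \cite{Landauer}. Its dissipation ${\cal E}$ usually falls in inverse proportion to the switching time $\tau$, which makes the action ${\cal E}\tau$ the figure of merit of a reversible device. When the bit is carried by a {\it continuous} coordinate, this action can be far smaller than $\hbar$ \cite{Likharev82}.

Likharev and Korotkov \cite{LK} examined a {\it discrete} variable, the position of an extra electron in their Single-Electron Parametron. For a linear clock ramp in the adiabatic limit they obtained ${\cal E}\tau=0.67(\hbar/GR_Q)\ln(1/p)$, where $G$ is the tunnel conductance, $R_Q=\pi\hbar/2e^2$, and $p$ is the error probability. They used the ``orthodox'' theory, which requires $GR_Q\ll1$ and so fails before ${\cal E}\tau$ comes down to $\hbar$. They also suggested that islands with discrete spectra might do better. Exponentially small excitation has since been found in isolated cells of that kind \cite{Lent}.

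For continuous spectra, later work has treated special regimes. Bounds valid at any speed are known for Markovian dynamics \cite{Markov}, but they vanish as the relaxation rate grows. Modulating a weak coupling can make ${\cal E}$ fall faster than $1/\tau$ \cite{Pancotti}. Avron {\it et al.} \cite{Avron} showed that a steady or adiabatic current $I$ of noninteracting electrons dissipates at least $\pi\hbar I^2/e^2$ in one channel at $T=0$. Related bounds hold at $T>0$ \cite{Potanina}, and the same resistance quantum governs the low-temperature linear response of an interacting dot \cite{Mora}. Rolandi and Perarnau-Llobet \cite{Rolandi} optimized the slow erasure of a single level at arbitrary coupling. They found an excess heat $2.58\,\hbar/\tau$ and argued that the form $\hbar/\tau$ is general. The model-independent Planckian bounds of Ref.~\onlinecite{Planck} concern thermalization times rather than heat. None of these results decides whether a metallic cell with arbitrary junctions must have ${\cal E}\tau$ of order $\hbar$ or more.

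In this paper we answer that question without expanding in either the coupling or the speed. The answer depends on the parameter $\theta=k_BT\tau/\hbar$ and on the number $N$ of channels. We first find the exact form of the heat distribution, which gives a lower bound independent of both $G$ and $N$. We then construct processes that approach the bounds. One of them has ${\cal E}\tau\ll\hbar$.

The cell consists of a middle island $m$ and two edge islands $l$ and $r$. As in the orthodox theory, each island has a continuous spectrum with a constant density of states, and is initially in equilibrium at temperature $T>0$. Its electrons reach the junctions through $N$ channels (spin included), each of which may be unfolded into a line. We measure the coordinate $x$ by the time of flight and the energies from the Fermi levels, and set $\hbar=k_B=1$ in the derivations. The Hamiltonian is
\begin{equation}
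H=H_0+\sum_jW_j(t)|j\rangle\langle j|+H_T(t),\qquad
H_0=-i\sum_{s=m,l,r}\sum_{a=1}^N\int dx:\!\psi_{sa}^\dagger\partial_x\psi_{sa}\!:\,.
\label{H}
\end{equation}
Here $j$ runs over a fixed number $D$ of charge configurations. Three of them, $j=m,l,r$, specify the position of the extra electron, and higher charge states may be kept as well. The arbitrary functions $W_j(t)$ contain the charging energy and the clock and signal fields.

The tunnel operator $H_T(t)$ is bounded, but may have any magnitude and time dependence, and need not be bilinear in the fields. We assume that
(i) $\langle j'|H_T|j\rangle$ is even in the fields and changes the electron numbers of the islands from those of $j$ to those of $j'$;
(ii) it contains only the fields in the junction region $0\le x\le t_0$; and
(iii) it vanishes outside the interval $0\le t\le t_1$.
The last assumption, also made in Ref.~\onlinecite{Rolandi}, means that the charge is locked before and after switching. We define the switching time as the total time for which the junction is engaged,
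\begin{equation}
\tau=t_0+t_1 .
\end{equation}
For an ordinary thin barrier $t_0$ is negligible.

The cell starts in the OFF state $m$, and the signal field favors the ON state $r$. Let $U$ be the evolution operator in the interaction picture of $H_0$, and let $V_j=\langle j|U|m\rangle$. These operators act on the electrons and satisfy $\sum_jV_j^\dagger V_j=1$, so that $\|V_j\|\le1$. Since $\psi(x,t)=\psi(x-t)$, every term of the convergent Dyson series for $V_j$ contains only the fields in the {\it window} $-t_1\le x\le t_0$, whose length is $\tau$. The outcome $j$ has probability $p_j=\langle V_j^\dagger V_j\rangle$, where the brackets denote the initial thermal average. The error probability is $p=1-p_r$, and we take $p\le1/3$.

The heat $E$ is the increase of $H_0$. Its distribution $P_j(E)$, joint with the outcome $j$, is given by
\begin{equation}
\langle V_j^\dagger V_j(t)\rangle=\int e^{iEt}P_j\,dE,\qquad
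\langle V_j(t)V_j^\dagger\rangle=\int e^{iEt}e^{-E/T}P_j\,dE,
\label{P}
\end{equation}
where $V_j(t)=e^{iH_0t}V_je^{-iH_0t}$. The second equality is the Kubo--Martin--Schwinger condition, or equivalently the Crooks relation \cite{Crooks,Ortega}. The dissipation is ${\cal E}=\sum_j{\cal E}_j$ with ${\cal E}_j=\int EP_j\,dE$, and we may assume it finite. In the orthodox limit this is the quantity calculated in Ref.~\onlinecite{LK}.

Because $\int e^{-E/T}P_j\,dE=\langle V_jV_j^\dagger\rangle\le1$, Jensen's inequality gives
\begin{equation}
{\cal E}_j\ge Tp_j\ln p_j .
\label{Jensen}
\end{equation}
Errors can thus borrow a little heat from the bath. We allow for this by stating the lower bounds for
\begin{equation}
{\cal E}_*\equiv{\cal E}+Tp\,[1+\ln(D/p)]\ \ge\ {\cal E}_r+Tp ,
\label{star}
\end{equation}
where the inequality follows from Eq.~(\ref{Jensen}) for $j\ne r$. The difference between ${\cal E}_*$ and ${\cal E}$ vanishes as $p\to0$.

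Consider now the successful outcome, and write $V=V_r$ and $P=P_r$. Two facts fix the form of $P$. The first is the {\it discreteness} of charge. Since $V$ moves exactly one electron between the islands, $\langle V\rangle=0$. By Wick's theorem and the decay of the free propagator, $\langle V^\dagger V(t)\rangle\to|\langle V\rangle|^2=0$ as $|t|\to\infty$. (This holds for polynomials in the fields, and extends to their limits because the approximation is uniform in $t$.) Hence $P$ has no $\delta$-peak at $E=0$.

The second fact is {\it locality}. For $|t|\ge\tau$ the even operators $V^\dagger$ and $V(t)$ belong to nonoverlapping windows and commute. By Eq.~(\ref{P}), the Fourier transform of $g=(1-e^{-E/T})P$ vanishes for $|t|\ge\tau$. Therefore $g(E)$ is an entire function, integrable on the real axis. It has the sign of $E$, so $g(0)=0$, and $\sigma=g/E$ is entire, nonnegative, and integrable. Thus
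\begin{equation}
P(E)=w(E)\,\sigma(E),\qquad w(E)=\frac{E}{1-e^{-E/T}} .
\label{form}
\end{equation}
The Fourier transform of $\sigma$ has zero derivative for $|t|\ge\tau$ and tends to zero at infinity, so it also vanishes for $|t|\ge\tau$. The exact heat distribution is therefore the orthodox rate function $w$ times a line shape that cannot be much narrower than $1/\tau$. An expression of this type, accompanied by a $\delta$-peak, arises in second-order perturbation theory for a scalar field \cite{Ortega}. Equation (\ref{form}) holds at any coupling.

Put $b=\pi/\tau$. If $F$ is continuous and integrable, and its Fourier transform vanishes for $|t|\ge\tau$, the Poisson summation formula \cite{Boas} reduces to
\begin{equation}
\int F(E')\,dE'=2b\sum_{n=-\infty}^\infty F(E+2nb)\quad\text{for every real }E .
\label{sum}
\end{equation}
With $F=\sigma$ this gives $\sigma(E)\le K\equiv(2b)^{-1}\int\sigma\,dE$. To bound $K$, introduce
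\begin{equation}
u(E)=w(E)+w(-E)=E\coth\frac{E}{2T},\qquad
I=\int_0^bu\,dE=\int_{-b}^bw\,dE .
\end{equation}
Since $e^{-E/T}w(E)=w(-E)$, we have $\int u\sigma\,dE=\langle V^\dagger V+VV^\dagger\rangle\le2$. The function $u$ grows with $|E|$. Among functions $0\le\sigma\le K$ of integral $2bK$, the smallest $\int u\sigma\,dE$ is therefore $2KI$, obtained by filling the interval $|E|<b$ (the argument of Li and Yau \cite{LiYau}). Hence $K\le1/I$, and
\begin{equation}
P(E)\le w(E)/I .
\label{density}
\end{equation}

To turn Eq.~(\ref{density}) into a bound on the mean heat, take the convex function
\begin{equation}
\chi(E)=E-\nu+\lambda e^{-E/T},\qquad
\lambda=\frac{b}{\sinh(b/T)},\quad \nu=b\coth\frac bT ,
\end{equation}
which is negative exactly for $|E|<b$. Using $w(E)-w(-E)=E$, we find
\begin{equation}
A\equiv-\int_{-b}^b\chi P\,dE\le-\frac1I\int_{-b}^b\chi w\,dE=\nu-\lambda-R,
\qquad R\equiv\frac{b^3}{3I}.
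\label{A}
\end{equation}
Consequently
\begin{equation}
{\cal E}_r=\nu(1-p)-\lambda\langle VV^\dagger\rangle+\int\chi P\,dE
\ \ge\ \nu(1-p)-\lambda-A\ \ge\ R-p\nu .
\end{equation}
It remains to estimate $\nu$ and $R$. From $I\le bu(b)$ we have $\nu-\lambda=b^2/u(b)\le3R$. From $u(b)^2-b^2=b^2/\sinh^2(b/2T)\le4T^2\le2Tu(b)$ we have $\nu+\lambda=u(b)\le2T+3R$. Thus $\nu\le T+3R$, and Eq.~(\ref{star}) gives ${\cal E}_*\ge(1-3p)R$. Finally, $u\le2T+|E|$ implies $I\le2Tb+b^2/2$. In ordinary units,
\begin{equation}
{\cal E}_*\tau\ \ge\ (1-3p)\,\frac{2\pi\hbar/3}{1+4\theta/\pi}.
\label{main}
\end{equation}
This bound contains neither the conductance nor the number of channels.

The sharp edges of the window are not essential to Eq.~(\ref{main}). Suppose that pulse tails make $V$ differ from an operator $V_0$ which is confined to the window, transfers the same charge, and has $\|V_0\|\le1$. Let $\langle(V-V_0)^\dagger(V-V_0)\rangle=\zeta^2\le1$. The quantity $A^{1/2}$ is a seminorm of $V$, and for $V_0$ it obeys Eq.~(\ref{A}), whose right side is at most $2R$. Convexity gives $-\chi\le-2\chi(0)\le6R$. By the triangle inequality, the bound on $A$ grows by at most $(2\sqrt{12}\,\zeta+6\zeta^2)R\le13\zeta R$. Hence ${\cal E}_*\ge(1-3p-13\zeta)R$ at every temperature.

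The constant improves for a full clock cycle in which the ON$\to$OFF stroke is the time reverse of the OFF$\to$ON stroke. The successful reset then has the heat distribution of $V^\dagger$, which by Eq.~(\ref{P}) is $w(E)\sigma(-E)$. Let a prime denote the reset, and let $p$ bound the error probability of each stroke. Then
\begin{equation}
{\cal E}_r+{\cal E}_r'=\int E^2\sigma\,dE\equiv\bar E^2\int\sigma\,dE,\qquad
\int u\sigma\,dE\ge2(1-p).
\end{equation}
Apply Eq.~(\ref{sum}) to $F=(E^2-b^2)\sigma$, with nodes at the odd multiples of $b$. No term of the sum is negative, so $\bar E\ge b$. The expansion $u=2T+\sum_{n\ge1}4TE^2/(E^2+4\pi^2n^2T^2)$ shows that $u$ is concave in $E^2$, whence $\int u\sigma\,dE\le u(\bar E)\int\sigma\,dE$. It follows that ${\cal E}_r+{\cal E}_r'\ge2(1-p)\bar E\tanh(\bar E/2T)$, and the dissipation per stroke obeys
\begin{equation}
\frac{{\cal E}_*+{\cal E}_*'}{2}\,\tau\ \ge\ (1-p)\,\pi\hbar\tanh\frac{\pi}{2\theta}.
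\label{cycle}
\end{equation}
For $p\to0$ the right side exceeds $\hbar$ whenever $\theta<4.7$.

If the channels are few, the $\hbar$-limit persists at all $\theta$. Let $Z$ be the unitary operator that multiplies $\psi_{ra}$ by $e^{-i\phi(x)}$ and $\psi_{ma}$ by $e^{i\phi(x)}$, where $\phi$ is smooth and compactly supported. The standard current algebra \cite{Loop} gives
\begin{equation}
Z^\dagger H_0Z=H_0-Y+\frac{N}{2\pi}\int\phi'^2dx,\qquad
Y=\int\phi'\,(\rho_r-\rho_m)\,dx ,
\label{Z}
\end{equation}
where $\rho_s$ is the excess electron density summed over the channels, and $\langle Y\rangle=0$. Choose $\phi'=\mu$ throughout the window. By letting $\phi$ return to zero very slowly outside it, we can bring $\int\phi'^2dx$ arbitrarily close to $\mu^2\tau$.

We then have $[Y,V_j]=2\mu Q_jV_j$, where $2Q_j$ is the change in the difference between the electron numbers of islands $r$ and $m$. The heat of the combined operation $ZU$ therefore tends to ${\cal E}-2\mu\bar Q+N\mu^2\tau/2\pi$, with $\bar Q=\sum_jp_jQ_j$. Equation (\ref{Jensen}) applies equally to the operators $ZV_j$, so this heat is at least $-Tp[1+\ln(D/p)]$. Taking $\mu=2\pi\bar Q/N\tau$, we obtain
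\begin{equation}
{\cal E}_*\tau\ \ge\ 2\pi\hbar\,\bar Q^2/N .
\label{N}
\end{equation}
Here $\bar Q\to1$ as $p\to0$, and $\bar Q\ge1-p$ for the three-state cell. This extends the bound of Ref.~\onlinecite{Avron} to an interacting cell at any temperature and speed.

For $N=1$, Eq.~(\ref{N}) is saturated by the optimal pump of Ref.~\onlinecite{Avron}. Let $V$ perform the same phase rotation in one pair of channels, with $\phi$ falling by $2\pi$ inside the window and constant elsewhere. This unitary operator moves one electron from $m$ to $r$. It can be generated by fields inside the window, because the loop ${\rm diag}(e^{-i\phi},e^{i\phi})$ is contractible in SU(2) \cite{Loop}. A short pulse of $V|r\rangle\langle m|+{\rm H.c.}$ then switches the cell with $p=0$. Its heat is $\int\phi'^2dx/2\pi$, which approaches $2\pi/\tau$ for a nearly linear $\phi$.

We now show that many channels permit a much smaller dissipation when $\theta$ is large. The idea is to share the transferred electron coherently among them, so that each is disturbed very little. Assume $\theta\ge\pi$. Let $c_{ra}$ and $c_{ma}$ annihilate electrons in the wave packets
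\begin{equation}
f_\pm(x)=\sqrt{2/\tau}\,\sin(bx)\,e^{\pm i\varepsilon x},\qquad 0\le x\le\tau,\qquad
\varepsilon=2T/\theta^2,
\end{equation}
with the upper sign for island $r$. The energy distribution of each packet is symmetric about $\pm\varepsilon$ and has variance $b^2$. The packets are occupied independently, with probabilities $\frac12\mp\eta$. Here $\eta$ is the average of $\frac12\tanh(E/2T)$ over the energy distribution of $f_+$.

Regarded as a function of $\varepsilon$, this average vanishes at $\varepsilon=0$. Differentiating it and using $1-y^2\le\cosh^{-2}y\le1$, we get $1-(\varepsilon^2+b^2)/4T^2\le4T\eta/\varepsilon\le1$. For $\theta\ge\pi$ this implies
\begin{equation}
\frac1{3\theta^2}\le\eta\le\frac1{2\theta^2},\qquad
\frac1{\theta^2}\le1-q\le8\eta,\qquad
q\equiv\left(\frac{1-2\eta}{1+2\eta}\right)^2 .
\label{eta}
\end{equation}

The operator $J_+=\sum_ac_{ra}^\dagger c_{ma}$ raises a collective spin, with $2J_z=\sum_a(c_{ra}^\dagger c_{ra}-c_{ma}^\dagger c_{ma})$. Within each spin multiplet we label the states by the integers $n=J+J_z$ and $k=J-J_z$. The initial density matrix of the packets is proportional to $q^{J_z}$. In the interaction picture, we apply pulses of the ordinary bilinear tunnel operator $X$ and of the clock field $S$:
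\begin{equation}
X=J_+|r\rangle\langle m|+{\rm H.c.},\qquad S=|r\rangle\langle r|-|m\rangle\langle m| .
\end{equation}
Since $XS=-SX$ and $S^2=1$ on these two charge states, repeated commutators of $X$ and $S$ yield all odd powers of $X$, as in the theory of composite pulses \cite{Khaneja}. The spectrum of $X$ is finite, so ${\rm sgn}\,X$ is an odd polynomial in $X$. Every element of the connected group with this Lie algebra is a finite product of exponentials of the two generators \cite{Control}. A finite pulse sequence therefore realizes $U=\exp(-\frac{i\pi}2\,{\rm sgn}\,X)$, that is,
\begin{equation}
U|m\rangle|n,k\rangle=-i\,|r\rangle|n+1,k-1\rangle\qquad(k\ge1).
\label{U}
\end{equation}
This is a spin version of the Susskind--Glogower shift \cite{SG}. It fails only for $k=0$. Now $k\ge-2J_z$, and $-2J_z$ is a sum of $2N$ independent variables of unit range, with total mean $2N\eta$. Hoeffding's inequality \cite{Hoeffding} gives
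\begin{equation}
{\rm Prob}\,(k\le2N\eta-y)\le e^{-y^2/N}\quad(y\ge0),\qquad p\le e^{-4N\eta^2}.
\label{Hoeff}
\end{equation}

The heat of this process can be calculated exactly. For each packet operator $c$, the part of $H_0$ containing it is $\pm\varepsilon c^\dagger c+c^\dagger\xi+\xi^\dagger c$. Here $\xi$ annihilates the unnormalized wave function $(-i\partial_x\mp\varepsilon)f_\pm$, which is orthogonal to $f_\pm$, so that $U$ commutes with $\xi$. The average $\kappa=\langle c^\dagger\xi\rangle$ is the covariance of the energy and the Fermi function over the packet. It is the same for all packets. Since the slope of the Fermi function lies between $-1/4T$ and $0$, we have $-b^2/4T\le\kappa\le0$.

Wick's theorem gives $\langle B\xi\rangle=\kappa\langle\{c,B\}\rangle$ for any odd polynomial $B$ in the packet operators. With $\tilde c=U^\dagger cU$, the change in the mean of $c^\dagger\xi+\xi^\dagger c$ is thus
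\begin{equation}
2\kappa\,{\rm Re}\,\langle\{c,\tilde c^\dagger\}-1\rangle
=|\kappa|\,\langle\{c-\tilde c,\,c^\dagger-\tilde c^\dagger\}\rangle .
\end{equation}
Summing over the packets and using $c-\tilde c=U^\dagger[U,c]$, we find
\begin{equation}
{\cal E}=2\varepsilon(1-p)+|\kappa|\langle\Lambda\rangle,\qquad
\Lambda=\sum_C[U,C]^\dagger[U,C]\le16N,
\label{heat}
\end{equation}
where $C$ runs over all $4N$ packet operators $c$ and $c^\dagger$.

These operators form the spin doublets $(c_{ra}^\dagger,c_{ma}^\dagger)$ and $(c_{ma},-c_{ra})$. By the Wigner--Eckart theorem, the first member of a doublet either raises $n$ or lowers $k$ by one, with amplitudes proportional to $\sqrt{n+1}$ and $\sqrt k$. The second either raises $k$ or lowers $n$, with amplitudes proportional to $\sqrt{k+1}$ and $\sqrt n$. Up to fixed signs, the proportionality factors depend only on the doublet and on the two multiplets.

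For a given initial multiplet with $J>0$, let $\gamma_\pm$ be the sum of the squared moduli of these factors over all doublets and all final multiplets of spin $J\pm\frac12$. Summing $C^\dagger C$ over the first members gives $N-2J_z$, so that
\begin{equation}
\gamma_+(n+1)+\gamma_-k=N-n+k\qquad(n+k=2J).
\end{equation}
Both sides are linear in $n$, so the equality also holds at $n+1=k=J+\frac12$. This yields $\gamma_++\gamma_-=(2N+2)/(2J+1)$.

By Eq.~(\ref{U}), for $k\ge2$ the products $UC$ and $CU$ differ only in whether these amplitudes are evaluated at $(n,k)$ or at $(n+1,k-1)$. Introduce the decreasing sequence $\delta_n=(\sqrt{n+1}-\sqrt n)^2$. The mean of $\Lambda$ in the state $|m\rangle|n,k\rangle$ is then
\begin{equation}
\gamma_+(\delta_{n+1}+\delta_k)+\gamma_-(\delta_n+\delta_{k-1})
\le\frac{2N+2}{2J+1}\,(\delta_n+\delta_{k-1}).
\end{equation}
Put $L=2N\eta-N^{2/3}$, and let $N\to\infty$ at fixed $\theta$. By Eq.~(\ref{Hoeff}), the states with $k\le L$ contribute at most $16N\exp(-N^{1/3})\to0$ to $\langle\Lambda\rangle$. For the other states $2J>L$, and $\delta_{k-1}\to0$ uniformly. Within a multiplet with $2J>L$, the probability of a given $n$ is at most $(1-q)q^n/(1-q^L)$. Using $(2N+2)/L\to1/\eta$, $\delta_0=1$, $\delta_n\le1/4n$, and Eq.~(\ref{eta}), we obtain
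\begin{equation}
\limsup_{N\to\infty}\,\langle\Lambda\rangle\le\frac{1-q}{\eta}\sum_{n\ge0}q^n\delta_n
\le8+2\ln\frac1{1-q}\le8+4\ln\theta .
\end{equation}
Equation (\ref{heat}) now gives $\limsup{\cal E}\le(\pi^2/T\tau^2)(\ln\theta+2+4/\pi^2)$. Since $4/\pi^2<1/2$, for any prescribed error probability and all sufficiently large $N$ we have
\begin{equation}
{\cal E}\tau<\frac{\pi^2\hbar}{\theta}\left(\ln\theta+\frac52\right).
\label{upper}
\end{equation}
The right side is below $\hbar$ for $\theta\ge70$, and below $0.1\,\hbar$ for $\theta\ge10^3$.

The margin in Eq.~(\ref{upper}) absorbs two small corrections. First, the tunnel amplitudes must follow the moving packets during the pulse sequence, so the packet length should really be $\tau-2t_1$. Strong pulses make $t_1$ as short as we please. Second, the same clock must be able to write either value of the bit. For this we give the left junction the same form and the same pulses as the right one. The signal field raises the wrong ON state by an energy $\Delta$, and as $\Delta\to\infty$ this state decouples from the fixed pulse sequence. The heat and the error probability are continuous functions of the finite matrix $U$, so they tend to the values found above.

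Let ${\cal E}_{\min}$ denote the infimum of the dissipation over all processes of the form (\ref{H}), in the limit $p\to0$. Equations (\ref{main}), (\ref{N}), and (\ref{upper}), together with the single-channel pump, give
\begin{equation}
\frac{{\cal E}_{\min}\tau}{\hbar}\ \left\{
\begin{array}{ll}
=2\pi, & \text{for }N=1,\text{ any }\theta,\\[1ex]
\ge\max\left\{\dfrac{2\pi}{N},\ \dfrac{2\pi/3}{1+4\theta/\pi}\right\}, & \text{for any }N,\text{ any }\theta,\\[2.5ex]
\le\dfrac{\pi^2}{\theta}\left(\ln\theta+\dfrac52\right), & \text{for unrestricted }N,\ \theta\ge\pi .
\end{array}\right.
\label{result}
\end{equation}
The value $2\pi$ is also an upper bound for every $N$, because the extra channels may be left unused. The orthodox factor $\ln(1/p)$ is absent from all these limits.

In conclusion, charge discreteness imposes a quantum limit on dissipation that no choice of conductance can remove. For $\theta\to0$ the minimum of ${\cal E}\tau$ lies between $2\pi\hbar/3$ and $2\pi\hbar$, whatever the number of channels. For $\theta\gg1$ and unrestricted $N$, the minimum of ${\cal E}$ is $\hbar^2/k_BT\tau^2$ up to a factor of order $\ln\theta$, so discrete spectra are not needed to pass below $\hbar$. The derivation also shows why the earlier examples escape the bound. A weakly damped continuous coordinate \cite{Likharev82} need not change the state of the bath, so its heat distribution can retain a $\delta$-peak at $E=0$. Islands with discrete levels \cite{Lent} have a long memory and violate the locality condition.

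We have not determined whether the logarithm in Eq.~(\ref{upper}) is necessary. The process behind that equation is a proof of principle: it uses a long junction, strong pulses, and a large signal field, and our error estimate requires $N\gg\theta^4$. Whether a thin, permanently open junction can also reach ${\cal E}\tau\ll\hbar$ remains to be settled.

\end{document}
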